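# Identification of a planar domain from one passive recording of the Lévy-driven wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a damped membrane of unknown shape which is excited by a homogeneous Lévy white noise, for instance by raindrops with unknown times, places and sizes, and which is observed at a single point. For Gaussian noise it is known that such a recording does not determine the shape. We show that, for every non-Gaussian noise with finite mean, one realization of the recording determines the membrane up to congruence, together with the position of the sensor, the damping and the Lévy measure. This holds for every bounded planar domain that is regular for the Dirichlet problem and for every sensor position, with no genericity assumption, and in the presence of unknown Gaussian measurement noise. The proof recovers the unlabelled impulse responses from the recording and then applies a new rigidity theorem for solutions of the Helmholtz equation. We also show that the result fails in every dimension $d\geq 6$, even for strictly convex domains with analytic boundary.

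## 1. Introduction

In passive imaging one tries to determine a medium from waves whose sources are neither controlled nor observed. A basic model is the damped wave equation
$$
\left[\partial_t^2+2\gamma\partial_t-\Delta\right]U=\dot L\quad\text{in }\mathbb R\times\Omega,\qquad U=0\quad\text{on }\mathbb R\times\partial\Omega, \tag{1.1}
$$
where $\Omega\subset\mathbb R^d$ is a bounded domain, $\gamma>0$, and $\dot L$ is a Lévy white noise in time and space. A precise formulation is given in Section 2. If $d=2$ and the noise is of compound Poisson type, Eq. (1.1) describes a drum left out in the rain. Suppose that one microphone records $t\mapsto U(t,x)$. The passive form of Kac's question [11] asks whether this recording determines $\Omega$.

The eigenvalues alone do not determine a planar domain [8]. Neither do the eigenvalues together with the amplitudes of the modes at the microphone, as the homophonic domains of [3] show. These are exactly the data contained in the autocovariance function of the recording. The answer is therefore negative for Gaussian noise, and no method based on correlations can succeed.

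The published uniqueness theorems for unknown sources that we are aware of use a continuum of receivers. In [9] a metric is recovered from the correlations, on an open set, of waves generated by Gaussian noise, and [17] uses covariances on two hypersurfaces. Unknown point sources are treated in [13] with receivers on an open set, in [6] with Poisson sources and receivers on the whole boundary, and recently in [10]. Pointwise data have been used to locate a point on a known drum [22], and to recover a metric with simple spectrum from local spectral functions given at every point [21]. Polyhedral rooms can be reconstructed from echoes recorded by a microphone array [7]. In [2] geometry is encoded in the law of a specially constructed scalar process, which is not a recording of waves.

In this paper we answer the question for all planar domains. Our main result, Theorem 5.1, states that the law of the recording determines the pair $(\Omega,x)$ up to congruence as soon as the noise is not Gaussian. By ergodicity, one realization suffices. The boundary may be rough, the domain may have holes, eigenvalues may be multiple, and the microphone may lie on nodal lines or at a centre of symmetry.

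That non-Gaussian inputs reveal more of a linear system than its power spectrum is a classical principle of time series analysis, see, e.g., [14]. We use it to extract from the recording the distribution of the response to a single impulse at a uniformly distributed location. The main difficulty is that these responses carry no labels. A response reveals the distance of its source from the microphone, but not the direction, and different sources may produce the same response. We overcome this by proving, in Theorem 4.3, that two families of Helmholtz solutions with the same joint distribution on every small circle differ by a rotation or a reflection.

The restriction on the dimension cannot simply be removed, since Theorem 6.1 gives counterexamples for all $d\geq6$. We do not settle the cases $d=3,4,5$. Our proof also uses the spatial homogeneity of the noise and an infinitely long recording, and it does not give a stability estimate.

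### 1.1. Outline of the paper

In Section 2 we construct the impulse responses and define the recording. Section 3 shows how their distribution is recovered from the law of the recording. Section 4 is deterministic and contains the rigidity theorem. These results are combined in Section 5, and the counterexamples are presented in Section 6. Appendix A contains heat kernel estimates and a computation with harmonic polynomials.

### 1.2. Notation

A domain is a connected open set, and $B_\delta$ is the open ball of radius $\delta$ about the origin. In the plane we use polar coordinates $(r,\theta)$. We write $p_t(x,y)$ for the Dirichlet heat kernel of $\Omega$ and put $k_t(r)=(4\pi t)^{-d/2}e^{-r^2/4t}$. The lowest Dirichlet eigenvalue of $-\Delta$ is $\lambda_1$, and $E_\lambda(x,y)$ is the kernel of the projection onto the eigenspace of $\lambda$, with $E_\lambda=0$ if $\lambda$ is not an eigenvalue. The *leading term* of a non-zero analytic function is the first non-zero homogeneous term of its Taylor series at the origin. Primes refer to a second model and never denote derivatives.

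## 2. The Lévy-driven wave equation observed at one point

### 2.1. Impulse responses

Removing a polar set from $\Omega$ does not change the solution of Eq. (1.1), so some regularity is needed for identification.

**Assumption 1.** The domain $\Omega\subset\mathbb R^d$ is bounded, and every boundary point is regular for the Dirichlet problem.

This covers all bounded Lipschitz domains and all bounded simply connected planar domains. It implies that the Dirichlet eigenfunctions are continuous on $\overline\Omega$ and vanish on $\partial\Omega$. We fix $x\in\Omega$ and write
$$
e_\lambda(y)=E_\lambda(x,y),\qquad\text{so that}\qquad p_t(x,y)=\sum_\lambda e^{-\lambda t}e_\lambda(y).
$$
Each $e_\lambda$ is analytic in $\Omega$ and solves $\Delta e_\lambda+\lambda e_\lambda=0$. Moreover, $e_{\lambda_1}>0$ in $\Omega$.

Let $D=\partial_t^2+2\gamma\partial_t$, and let $g_\lambda$ be the solution of $(D+\lambda)g_\lambda=\delta_0$ which vanishes for $t<0$. For $\lambda\geq\lambda_1$ and $t\geq0$ one has $|g_\lambda(t)|\leq te^{-ct}$, where $c=\gamma-\max(\gamma^2-\lambda_1,0)^{1/2}>0$. Formally, an impulse at time zero and position $y$ produces the signal $\sum_\lambda e_\lambda(y)g_\lambda$ at $x$. To give this series a meaning we fix an integer $m>d/2$ and set, for $y\neq x$,
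$$
R_y=\sum_{j=1}^{m}G_j(y)(-D)^{j-1}\delta_0+(-D)^m\sum_\lambda\lambda^{-m}e_\lambda(y)g_\lambda,\qquad G_j(y)=\int_0^\infty\frac{t^{j-1}}{(j-1)!}p_t(x,y)\,dt. \tag{2.1}
$$
For $f\in C_c^\infty(\mathbb R)$ we put $K_f(s,y)=\langle R_y(\cdot-s),f\rangle$.

**Lemma 2.1.** *The following hold.*

i) *$R_y$ is a tempered distribution supported in $[0,\infty)$. If $\varphi$ is an eigenfunction with eigenvalue $\lambda$, then $\int_\Omega R_y\varphi(y)\,dy=\varphi(x)g_\lambda$.*

ii) *$K_f$ belongs to $L^1(\mathbb R\times\Omega)$, and also to $L^2(\mathbb R\times\Omega)$ if $d\leq3$.*

iii) *The Laplace transform of $R_y$ is $\mathcal G_y(z^2+2\gamma z)$, where $\mathcal G_y$ is meromorphic on $\mathbb C$. Its only singularities are simple poles at the points $-\lambda$ with $e_\lambda(y)\neq0$, and the residues are $e_\lambda(y)$. There are infinitely many such poles.*

*Proof.* By Lemma A.1, ii), the series in Eq. (2.1) converges to a continuous function of $t$ which is bounded by $Cte^{-ct}$, uniformly in $y$. The formula in i) follows from $\int G_j\varphi=\lambda^{-j}\varphi(x)$ and from iterating $g_\lambda=\lambda^{-1}(\delta_0-Dg_\lambda)$. We also obtain
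$$
|K_f(s,y)|\leq C_f\Big(1+\sum_{j=1}^m G_j(y)\Big)e^{-c|s|/2},
$$
so ii) follows from Lemma A.1, iii). Taking Laplace transforms in Eq. (2.1) gives
$$
\mathcal G_y(\mu)=\sum_{j=1}^m(-\mu)^{j-1}G_j(y)+(-\mu)^m\sum_\lambda\frac{e_\lambda(y)}{\lambda^m(\lambda+\mu)},
$$
which has the stated poles and residues. If there were only finitely many, then $p_t(x,y)$ would be a non-zero finite sum of exponentials that vanishes to infinite order at $t=0$. This is impossible by Lemma A.1, iv). ∎

Part i) shows that $R_y$ is the causal Green function of Eq. (1.1).

### 2.2. Definition of the recording

Let $\tilde N$ be a compensated Poisson random measure on $\mathbb R\times\Omega\times(\mathbb R\setminus\{0\})$ with intensity $ds\,dy\,\nu(da)$. A point $(s,y,a)$ represents an impulse of size $a$ at time $s$ and position $y$.

**Assumption 2.** The measure $\nu$ is non-zero and $\int\min(|a|,a^2)\,\nu(da)<\infty$. If $d\geq4$, then also $\int|a|\,\nu(da)<\infty$.

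**Definition 2.2.** Let $Z$ be an ergodic stationary Gaussian generalized process on $\mathbb R$, independent of $\tilde N$. The *recording* of the model $(\Omega,x,\gamma,\nu,Z)$ is
$$
X(f)=Z(f)+\int aK_f(s,y)\,\tilde N(ds,dy,da),\qquad f\in C_c^\infty(\mathbb R). \tag{2.2}
$$

The integral exists because $\min(|aK_f|,|aK_f|^2)$ is integrable, by Lemma 2.1, ii) and Assumption 2. The process $Z$ accounts for the mean of the noise, for its Gaussian part if there is one, and for measurement errors.

The time shift of a homogeneous Poisson measure is mixing, and the product of a mixing and an ergodic system is ergodic. Hence $X$ is stationary and ergodic, and for each $f$,
$$
\frac1T\int_0^Te^{iX(f(\cdot-t))}\,dt\longrightarrow\mathbb E\,e^{iX(f)}\quad\text{almost surely as }T\to\infty. \tag{2.3}
$$
One realization on a half-line therefore determines the law of $X$.

## 3. Recovery of the unlabelled impulse responses

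In this section we compare two models $(\Omega,x,\gamma,\nu,Z)$ and $(\Omega',x',\gamma',\nu',Z')$ in $\mathbb R^d$ that satisfy Assumptions 1 and 2. We first remove the unknown times of the impulses and then their unknown sizes. Let $\Lambda$ be the union of the two spectra, and let
$$
\Phi(y)=(e_\lambda(y))_{\lambda\in\Lambda}\in\mathbb R^\Lambda,\qquad \Phi'(y)=(e'_\lambda(y))_{\lambda\in\Lambda}\in\mathbb R^\Lambda.
$$

**Lemma 3.1.** *Let $a,a'\neq0$, $y\neq x$ and $y'\neq x'$. If $aR_y(\cdot-s)=a'R'_{y'}(\cdot-s')$, then $\gamma=\gamma'$, $s=s'$ and $a\Phi(y)=a'\Phi'(y')$.*

*Proof.* Laplace transformation and analytic continuation give
$$
ae^{-sz}\mathcal G_y(z^2+2\gamma z)=a'e^{-s'z}\mathcal G'_{y'}(z^2+2\gamma'z).
$$
The left side has infinitely many poles, and all but finitely many lie on the line $\operatorname{Re}z=-\gamma$. The same holds for the right side with $\gamma'$, so $\gamma=\gamma'$. The function $e^{(s'-s)z}$ is then invariant under $z\mapsto-2\gamma-z$, which forces $s=s'$. Thus $a\mathcal G_y=a'\mathcal G'_{y'}$, and the last claim follows by comparing residues. ∎

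We denote by $\eta$ the image of $dy\,\nu(da)$ under the map $(y,a)\mapsto a\Phi(y)$.

**Proposition 3.2.** *If $X$ and $X'$ have the same law, then $\gamma=\gamma'$ and $\eta=\eta'$.*

*Proof.* Choose a dense sequence $(f_j)$ in $C_c^\infty(\mathbb R)$ and put $\rho(s,y,a)=(aK_{f_j}(s,y))_{j\geq1}\in\mathbb R^{\mathbb N}$ for $y\neq x$. This sequence determines the distribution $aR_y(\cdot-s)$, and it is never zero. Let $\Pi$ be the image of $ds\,dy\,\nu(da)$ under $\rho$.

The vector $(X(f_1),\dots,X(f_n))$ is infinitely divisible. Its Lévy measure is the projection of $\Pi$ to the first $n$ coordinates, with the origin removed [19, Theorem 2.7]. The Lévy measure is determined by the law [20, Theorem 8.1]. Hence $\Pi$ and $\Pi'$ agree on all cylinder sets contained in one of the sets $\{\xi:|\xi_j|>\varepsilon\}$. These sets have finite measure, and countably many of them cover $\mathbb R^{\mathbb N}\setminus\{0\}$. It follows that $\Pi=\Pi'$.

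Now consider $\rho$ and $\kappa(s,y,a)=(\gamma,s,a\Phi(y))$ as Borel maps on the disjoint union of the parameter spaces of the two models. By Lemma 3.1, which also applies to two copies of the same model, $\kappa$ is constant on the fibres of $\rho$. For a Borel set $B$, the images under $\rho$ of $\kappa^{-1}(B)$ and of its complement are therefore disjoint analytic sets. By Lusin's separation theorem [12, Theorem 14.7] there is a Borel set $C$ with $\kappa^{-1}(B)=\rho^{-1}(C)$. Thus the two intensity measures have the same image under $\kappa$. Restricting to $s\in[0,1]$ proves the claim. ∎

Close to the microphone, the size and the distance of an impulse can be read off from its response. From now on we translate the domains so that $x=x'=0$, and we fix $\delta>0$ with $B_\delta\subset\Omega\cap\Omega'$.

**Proposition 3.3.** *Let $d=2$ and $\eta=\eta'$. Then $\nu=\nu'$, and for every $0<r<\delta$ the maps $\theta\mapsto\Phi(r,\theta)$ and $\theta\mapsto\Phi'(r,\theta)$ send the uniform distribution on the circle to the same law on $\mathbb R^\Lambda$.*

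*Proof.* For $\zeta=a\Phi(y)$ we have
$$
q_t(\zeta):=\sum_\lambda e^{-\lambda t}\zeta_\lambda=a\,p_t(0,y).
$$
By Lemma A.1, i), the Borel function
$$
\ell(\zeta)=\liminf_{t\to0}\big(-4t\log|q_t(\zeta)|\big)
$$
satisfies $\ell(\zeta)\geq|y|^2$, with equality if $|y|<\delta$. So $\ell(\zeta)<\delta^2$ holds exactly when $y\in B_\delta$. In that case $|y|=\ell(\zeta)^{1/2}$ and $a=\lim_{t\to0}q_t(\zeta)/k_t(|y|)$. The same formulas hold in the second model.

Consequently, the image of $dy|_{B_\delta}\,\nu(da)$ under $(y,a)\mapsto(a,|y|,\Phi(y))$ coincides with its primed counterpart. The first marginal gives $\nu=\nu'$. Restricting $a$ to a set of finite positive measure, we find that $(|y|,\Phi(y))$ and $(|y|,\Phi'(y))$ have the same law for $y$ uniform in $B_\delta$. For every bounded continuous $\phi$, the averages of $\phi\circ\Phi$ and $\phi\circ\Phi'$ over the circle of radius $r$ thus agree for almost all $r$. By continuity they agree for all $r$. ∎

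## 4. Rigidity of Helmholtz solutions that are equidistributed on circles

In this section $\Lambda\subset(0,\infty)$ is countable, and $u=(u_\lambda)_{\lambda\in\Lambda}$ and $u'=(u'_\lambda)_{\lambda\in\Lambda}$ are families of real functions on $B_\delta\subset\mathbb R^2$ with
$$
\Delta u_\lambda+\lambda u_\lambda=0,\qquad\Delta u'_\lambda+\lambda u'_\lambda=0.
$$
We call them *equidistributed on circles* if, for every $0<r<\delta$, the maps $u(r,\cdot)$ and $u'(r,\cdot)$ have the same law under the uniform distribution of $\theta$. We first show that the two families are related by an analytic change of the angle, and then use the differential equation to determine this change.

### 4.1. Matching branches

We assume in Sections 4.1 and 4.2 that $u$ and $u'$ are equidistributed on circles and that at least two of the functions $u_\lambda$ are not radial.

The circular means of $u_\lambda$ and $u'_\lambda$ coincide and solve the same Helmholtz equation. We subtract them, and so assume that all circular means vanish. Separation of variables then gives
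$$
u_\lambda=\sum_{l\geq1}j_{\lambda,l}(r)\,h_{\lambda,l},
$$
where $h_{\lambda,l}$ is a homogeneous harmonic polynomial of degree $l$, and $j_{\lambda,l}$ is the multiple of $r^{-l}J_l(\sqrt\lambda r)$ with $j_{\lambda,l}(0)=1$. With $\|\cdot\|$ denoting the $L^2$ norm on the unit circle,
$$
\int_0^{2\pi}u_\lambda(r,\theta)^2\,d\theta=\sum_{l\geq1}r^{2l}j_{\lambda,l}(r)^2\|h_{\lambda,l}\|^2.
$$
The same expansion holds for $u'_\lambda$. Comparing powers of $r$ successively, we obtain
$$
\|h_{\lambda,l}\|=\|h'_{\lambda,l}\|\qquad\text{for all }\lambda\text{ and }l. \tag{4.1}
$$

Let $n\geq1$ be the smallest degree for which some $h_{\lambda,n}$ is non-zero, say for $\lambda=\lambda_0$. We rotate each of the two families and multiply $u_{\lambda_0}$ and $u'_{\lambda_0}$ by a common constant to achieve
$$
h_{\lambda_0,n}=h'_{\lambda_0,n}=P_0:=r^n\cos n\theta. \tag{4.2}
$$
The functions $F=r^{-n}u_{\lambda_0}$ and $F'=r^{-n}u'_{\lambda_0}$ are analytic in $(r,\theta)\in(-\delta,\delta)\times\mathbb R$, and both equal $\cos n\theta$ at $r=0$.

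Fix an open interval $I$ whose closure lies in $(0,\pi/n)$. Let $\mathcal D_n$ be the dihedral group of the $2n$ maps $\theta\mapsto\pm\theta+2\pi j/n$. By the implicit function theorem and compactness, there is $\varepsilon>0$ such that, for $(r,\theta)\in W=(-\varepsilon,\varepsilon)\times I$, the equation
$$
F'(r,\sigma)=F(r,\theta)
$$
has exactly $2n$ solutions $\sigma$ modulo $2\pi$. They are analytic functions $\sigma_g(r,\theta)$, $g\in\mathcal D_n$, with $\sigma_g(0,\theta)=g\theta$. We say that the branch $\sigma_g$ is *matching* if
$$
u(r,\theta)=u'(r,\sigma_g(r,\theta)) \tag{4.3}
$$
holds throughout $W$.

**Lemma 4.1.** *At least one branch is matching. For a branch that is not matching, Eq. (4.3) holds only on a closed subset of $W$ of measure zero.*

*Proof.* The second claim holds because some coordinate of the difference of the two sides is a non-zero analytic function on $W$. For $r>0$, the laws of $u(r,\cdot)$ and $u'(r,\cdot)$ have the same support, so these continuous maps have the same range. For each $(r,\theta)\in W$ with $r>0$ there is thus an angle $\sigma$ with $u(r,\theta)=u'(r,\sigma)$. The coordinate $\lambda_0$ shows that $\sigma=\sigma_g(r,\theta)$ for some $g$. Finitely many null sets cannot cover $W\cap\{r>0\}$, so some branch is matching. ∎

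### 4.2. The first non-trivial term of a matching branch

The next lemma shows that a matching branch can deviate from an isometry in only one way.

**Lemma 4.2.** *Assume that the branch $\sigma=\sigma_{\mathrm{id}}$ is matching and that $\sigma(r,\theta)\not\equiv\theta$. Then $n=1$, and there is a constant $b\neq0$ such that*
$$
\sigma(r,\theta)=\theta+br\cos\theta+O(r^2),\qquad h_{\lambda_0,2}-h'_{\lambda_0,2}=-\tfrac b2r^2\sin2\theta. \tag{4.4}
$$

*Proof.* Write $\sigma=\theta+\psi+O(r^{k+1})$, where $\psi=r^k\chi(\theta)$, $k\geq1$ and $\chi\not\equiv0$.

Let $V'$ be the linear span of the functions $u'_\lambda$, and let $\mathcal P$ be the set of leading terms of its non-zero elements. Every $P\in\mathcal P$ has degree at least $n$ and mean zero on circles. In particular, $P$ is determined by $\partial_\theta P$, and $\partial_\theta P\neq0$. Since $\Delta V'\subset V'$, we have $\Delta P\in\mathcal P$ whenever $P\in\mathcal P$ and $\Delta P\neq0$.

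**Step 1.** We show that, for each $P\in\mathcal P$ of degree $N$, the function $\psi\,\partial_\theta P$ agrees on the sector $\theta\in I$ with a homogeneous polynomial of degree $N+k$, and that
$$
\Delta(\psi\,\partial_\theta P)=\psi\,\partial_\theta\Delta P. \tag{4.5}
$$
Let $P$ be the leading term of the finite sum $v'=\sum c_\lambda u'_\lambda$, and put $v=\sum c_\lambda u_\lambda$. Equation (4.3) gives $v(r,\theta)=v'(r,\sigma)$. By Taylor's formula in the angle,
$$
v-v'=\psi\,\partial_\theta P+O(r^{N+k+1})\qquad\text{for }\theta\in I. \tag{4.6}
$$
The left side is analytic at the origin, so $\psi\,\partial_\theta P$ is its Taylor term of degree $N+k$.

The functions $\Delta v$ and $\Delta v'$ are obtained by replacing $c_\lambda$ with $-\lambda c_\lambda$. Hence $(\Delta v)(r,\theta)=(\Delta v')(r,\sigma)$ as well. Since $\Delta v'=\Delta P+O(r^{N-1})$, the same argument gives
$$
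\Delta v-\Delta v'=\psi\,\partial_\theta\Delta P+O(r^{N+k-1}).
$$
Comparing the terms of degree $N+k-2$ in $\Delta(v-v')$ proves Eq. (4.5).

**Step 2.** We show that every harmonic element of $\mathcal P$ is a multiple of $P_0$. Put $Q_0=\partial_\theta P_0$ and $H_0=\psi Q_0$. By Step 1, $H_0$ is a non-zero harmonic polynomial of degree $n+k$. If $P\in\mathcal P$ is harmonic, then so are $Q=\partial_\theta P$ and $H=\psi Q$. The identity $H_0Q=HQ_0$ holds on a sector, and hence everywhere. By Lemma A.2, i), $Q$ is a multiple of $Q_0$, so $P$ is a multiple of $P_0$.

**Step 3.** The space $V'$ has dimension at least two, since it contains non-zero solutions for two different values of $\lambda$. Take an element that is not a multiple of $u'_{\lambda_0}$, and subtract a multiple of $u'_{\lambda_0}$ if necessary. This gives some $P\in\mathcal P$ that is not a multiple of $P_0$, and which is therefore not harmonic.

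The last non-zero member of the sequence $P,\Delta P,\Delta^2P,\dots$ is harmonic and lies in $\mathcal P$, so it is a multiple of $P_0$. Rescaling the preceding member yields $P_1\in\mathcal P$ with $\Delta P_1=P_0$. Put $Q_1=\partial_\theta P_1$ and $H_1=\psi Q_1$. Then $\Delta Q_1=Q_0$ and $H_0Q_1=H_1Q_0$, and Eq. (4.5) gives $\Delta H_1=H_0$.

By Lemma A.2, ii), we have $n=k=1$, and $H_0$ is a non-zero multiple of $r^2\sin2\theta$. As $Q_0=-r\sin\theta$, it follows that $\psi=br\cos\theta$ with $b\neq0$. The second identity in Eq. (4.4) is Eq. (4.6) for $v=u_{\lambda_0}$. ∎

### 4.3. The rigidity theorem

It remains to deal with the case left by Lemma 4.2. Here we use the equality of the two laws, and not only of their supports.

**Theorem 4.3.** *Let $u$ and $u'$ be equidistributed on circles. Assume that either all $u_\lambda$ are radial or at least two of them are not. Then there is an orthogonal map $O$ of $\mathbb R^2$ such that $u_\lambda=u'_\lambda\circ O$ on $B_\delta$ for all $\lambda\in\Lambda$.*

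*Proof.* If all $u_\lambda$ are radial, the laws on circles are point masses and $u=u'$. Otherwise we use the normalizations of Section 4.1, which do not affect the claim.

By Lemma 4.1 some branch $\sigma_g$ is matching. Replacing $u'(r,\theta)$ by $u'(r,g\theta)$ preserves Eq. (4.2), so we may assume that $\sigma=\sigma_{\mathrm{id}}$ is matching. If $\sigma\equiv\theta$, then $u=u'$ by analytic continuation.

Suppose that $\sigma\not\equiv\theta$. By Lemma 4.2 we have $n=1$, so there is exactly one other branch $\sigma_-$, with $\sigma_-(0,\theta)=-\theta$. By Eq. (4.4), the polynomials $h_{\lambda_0,2}$ and $h'_{\lambda_0,2}$ have the same coefficient of $r^2\cos2\theta$ and different coefficients of $r^2\sin2\theta$. By Eq. (4.1), the latter coefficients are opposite. Thus
$$
h_{\lambda_0,2}(r,\theta)=h'_{\lambda_0,2}(r,-\theta). \tag{4.7}
$$

Assume first that $\sigma_-$ is matching, and put $u''(r,\theta)=u'(r,-\theta)$. The pair $(u,u'')$ satisfies the assumptions of Section 4.1, and its identity branch $-\sigma_-$ is matching. By Eq. (4.7), $h_{\lambda_0,2}=h''_{\lambda_0,2}$. Lemma 4.2 therefore shows that $-\sigma_-\equiv\theta$. Hence $u=u''$, which proves the theorem in this case.

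Assume finally that $\sigma_-$ is not matching. We derive a contradiction. After decreasing $\varepsilon$, the pair $(u,u)$ also has two branches on $W$, namely $\theta$ and a branch $\tau$ with $\tau(0,\theta)=-\theta$. Remove from $W$ the exceptional null sets which Lemma 4.1 associates with $\sigma_-$ and, if it is not matching, with $\tau$. What remains is an open dense set $W_0$.

Let $r>0$, and let $J$ be a compact interval with $\{r\}\times J\subset W_0$. The preimage of the compact set $u(r,J)$ under $u'(r,\cdot)$ is $\sigma(r,J)$. Its preimage under $u(r,\cdot)$ is the disjoint union $J\cup\tau(r,J)$ if $\tau$ is matching, and $J$ otherwise. By equidistribution the two preimages have the same length. Shrinking $J$ to a point and using continuity, we obtain on $W\cap\{r\geq0\}$ that
$$
|\partial_\theta\sigma|=\begin{cases}1+|\partial_\theta\tau|,&\text{if }\tau\text{ is matching},\\ 1,&\text{otherwise.}\end{cases}
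$$
At $r=0$ the first alternative reads $1=2$. The second contradicts $\partial_\theta\sigma=1-br\sin\theta+O(r^2)$, where $b\neq0$. ∎

## 5. Identification of planar domains

We now combine the results of Sections 3 and 4 to obtain our main theorem.

**Theorem 5.1.** *Let $(\Omega,x,\gamma,\nu,Z)$ and $(\Omega',x',\gamma',\nu',Z')$ be two planar models satisfying Assumptions 1 and 2. If their recordings have the same law, then $\gamma=\gamma'$, $\nu=\nu'$, and there is a Euclidean isometry which maps $\Omega$ onto $\Omega'$ and $x$ to $x'$.*

*Proof.* We take $x=x'=0$. By Propositions 3.2 and 3.3, we have $\gamma=\gamma'$ and $\nu=\nu'$, and the families $(e_\lambda)$ and $(e'_\lambda)$ are equidistributed on circles in $B_\delta$.

Suppose that only finitely many $e_\lambda$ are not radial on $B_\delta$. For $y,\tilde y\in B_\delta$ with $|y|=|\tilde y|>0$, the difference
$$
p_t(0,y)-p_t(0,\tilde y)=\sum_\lambda e^{-\lambda t}\big[e_\lambda(y)-e_\lambda(\tilde y)\big]
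$$
is then a finite sum of exponentials which vanishes to infinite order at $t=0$. By Lemma A.1, iv), all its coefficients are zero, so all $e_\lambda$ are radial. The hypothesis of Theorem 4.3 is thus always satisfied. After applying an orthogonal map to $\Omega'$, we may assume that $e_\lambda=e'_\lambda$ on $B_\delta$ for all $\lambda$.

Let $\Omega_0$ be the component of $\Omega\cap\Omega'$ that contains the origin, and let $\lambda_1$ be the lowest eigenvalue of $\Omega$. By analyticity, $e_{\lambda_1}=e'_{\lambda_1}$ on $\Omega_0$. If $\Omega_0\neq\Omega$, then the connectedness of $\Omega$ provides a point $y\in\Omega\cap\partial\Omega_0$, and this point lies on $\partial\Omega'$. Assumption 1 gives $e'_{\lambda_1}(y)=0$, whereas $e_{\lambda_1}(y)>0$. This contradicts continuity. Hence $\Omega\subset\Omega'$, and the reverse inclusion follows by symmetry. ∎

**Corollary 5.2.** *In the plane, almost every realization of the recording on $[0,\infty)$ determines $\gamma$, $\nu$ and the congruence class of $(\Omega,x)$. The recordings of two non-congruent pairs $(\Omega,x)$ and $(\Omega',x')$ have mutually singular laws.*

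*Proof.* Apply Eq. (2.3) to the rational linear combinations of a countable dense set of test functions. The limits determine the law of $X$, and both claims follow from Theorem 5.1. ∎

**Remark 5.3.** The condition $\nu\neq0$ is necessary. If Eq. (1.1) is driven by centred Gaussian white noise, the law of the recording is determined by the variances
$$
\iint K_f(s,y)^2\,dy\,ds=\sum_\lambda E_\lambda(x,x)\int\Big(\int f(t)g_\lambda(t-s)\,dt\Big)^2ds.
$$
These coincide for the two non-congruent homophonic polygons of [3]. Among Lévy white noises with finite mean, the shape of every drum can therefore be heard exactly when the noise is not Gaussian.

## 6. Non-identifiability in dimension six and higher

In this section we show that Theorem 5.1 has no analogue for $d\geq6$. The construction is based on Cartan's isoparametric quartic in $\mathbb R^6$ [4]. It uses a reflection of a two-dimensional orbit space which is not induced by an isometry of the ambient space. Such reflections are discussed in [15], and the effect of isometries between leaf spaces on invariant spectra is studied in [1].

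We write the points of $\mathbb R^d$ as $y=(Y,w)$, where $Y$ is a real $3\times2$ matrix and $w\in\mathbb R^{d-6}$. The singular values of $Y$ are written as $s_1=r\cos\vartheta$ and $s_2=r\sin\vartheta$, with $r=|Y|$ and $0\leq\vartheta\leq\pi/4$. Define
$$
q(Y)=|Y|^4-8\det(Y^TY)=r^4\cos4\vartheta,\qquad \Omega_\pm=\big\{y:|y|^4\mp\varepsilon q(Y)<1\big\}.
$$
For small $\varepsilon>0$ the defining polynomials have positive definite Hessians away from the origin. Both domains are then bounded and strictly convex, with analytic boundary.

**Theorem 6.1.** *Let $d\geq6$, and let $\varepsilon>0$ be small. The domains $\Omega_+$ and $\Omega_-$ are not congruent. For all $\gamma$, all $Z$ and all $\nu$ satisfying Assumption 2, the recordings of $(\Omega_+,0,\gamma,\nu,Z)$ and $(\Omega_-,0,\gamma,\nu,Z)$ have the same law.*

*Proof.* Both domains have their centroid at the origin. A congruence would therefore match the sets of boundary points farthest from the origin.

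For $\Omega_+$ this set is given by $w=0$ and $\vartheta=0$. It is homeomorphic to the set of rank one matrices of norm one, that is, to $(S^2\times S^1)/\{\pm1\}$, and has infinite fundamental group. For $\Omega_-$ it is given by $w=0$ and $\vartheta=\pi/4$. It is homeomorphic to the set of orthonormal pairs in $\mathbb R^3$, that is, to $SO(3)$, and has fundamental group of order two. So the domains are not congruent.

The group $O(3)\times O(2)$ acts on $Y$ by left and right multiplication and preserves both domains. The invariant functions are the functions of $(s_1,s_2,w)$. The image of Lebesgue measure under these coordinates has a density proportional to
$$
\omega=s_1s_2(s_1^2-s_2^2)=\tfrac14r^4\sin4\vartheta,
$$
see [18, Section 3.2]. Where $s_1>s_2>0$, the functions $s_1$ and $s_2$ are smooth and have orthonormal gradients. On this set the Laplacian of an invariant function $f$ is $\omega^{-1}\operatorname{div}(\omega\nabla f)$, computed in the variables $(s_1,s_2,w)$.

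The reflection $\vartheta\mapsto\pi/4-\vartheta$ is an isometry in these variables. It preserves $\omega$ and changes the sign of $q$. Hence
$$
(\mathcal Jf)(r,\vartheta,w)=f(r,\pi/4-\vartheta,w)
$$
is a bijection between the continuous invariant functions on $\overline{\Omega_+}$ and those on $\overline{\Omega_-}$. It preserves joint distributions under Lebesgue measure and values at the origin. It also commutes with $\Delta$ where $s_1>s_2>0$.

The remaining set is closed and is a finite union of submanifolds of codimension at least two. It is therefore polar, and so removable for bounded solutions of the Helmholtz equation. It follows that $\mathcal J$ maps the invariant Dirichlet eigenfunctions of $\Omega_+$ isometrically onto those of $\Omega_-$, with the same eigenvalues.

The function $e^\pm_\lambda$ is invariant, and it is the element of the invariant eigenspace that represents evaluation at the origin. Thus $e^-_\lambda=\mathcal Je^+_\lambda$ for all $\lambda$. By Eq. (2.1), the kernels $K_f^+$ and $K_f^-$ are related by the same reflection. They consequently have the same distribution under $ds\,dy$, and the characteristic functionals of the two recordings in Eq. (2.2) coincide. ∎

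**Remark 6.2.** The proof only uses that the microphone lies in the subspace $\{Y=0\}$. The joint recordings of any number of microphones in this subspace therefore also have the same law. In particular, $d-5$ affinely independent microphones need not determine a domain in $\mathbb R^d$.

## Appendix A. Auxiliary results

### A.1. Auxiliary results for Sections 2, 3 and 5

The following facts about the heat kernel are standard. Part i) is a form of Kac's principle of not feeling the boundary [11].

**Lemma A.1.** *Let Assumption 1 hold, and put $\varrho=\operatorname{dist}(x,\partial\Omega)$.*

i) *For all $y\in\Omega$ one has $0<p_t(x,y)\leq k_t(|x-y|)$. If $|x-y|<\varrho$, then $p_t(x,y)/k_t(|x-y|)\to1$ as $t\to0$.*

ii) *For $m>d/2$, the sum $\sum_\lambda\lambda^{-m}|e_\lambda(y)|$ is bounded uniformly in $y$.*

iii) *Each $G_j$ is finite on $\Omega\setminus\{x\}$ and integrable. It is square-integrable if $d\leq3$.*

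iv) *If a finite sum $\sum c_\lambda e^{-\lambda t}$ with distinct exponents is $O(t^N)$ as $t\to0$ for every $N$, then all $c_\lambda$ vanish.*

*Proof.* Positivity and domination by the free kernel are classical, see [5]. The difference $k_t(|x-y|)-p_t(x,y)$ solves the heat equation in $(t,y)$ with zero initial data. Its boundary values are at most $k_t(\varrho)$, which is increasing for $t\leq\varrho^2/2d$. By the maximum principle the difference is at most $k_t(\varrho)$ for these $t$. This proves i).

For $t\geq1$ we have $p_t(y,y)\leq e^{-\lambda_1(t-1)}p_1(y,y)$. Together with i), this shows that
$$
\sum_\lambda\lambda^{-m}E_\lambda(y,y)=\frac1{(m-1)!}\int_0^\infty t^{m-1}p_t(y,y)\,dt
$$
is bounded in $y$. Part ii) follows from the Cauchy–Schwarz inequality.

For iii), note that $p_t(x,y)\leq Ce^{-\lambda_1t}$ for $t\geq1$. For $t\leq1$ we use i) together with $\|p_t(x,\cdot)\|_{L^1}\leq1$ and $\|p_t(x,\cdot)\|_{L^2}=p_{2t}(x,x)^{1/2}\leq Ct^{-d/4}$.

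In iv), the sum is an entire function with vanishing Taylor series, and distinct exponentials are linearly independent. ∎

### A.2. Auxiliary results for Section 4

All polynomials in the next lemma are real homogeneous polynomials on $\mathbb R^2$.

**Lemma A.2.** *Let $Q_0$ and $H_0$ be non-zero harmonic polynomials of degrees $n\geq1$ and $n+k$, where $k\geq1$.*

i) *If $Q\neq0$ and $H$ are harmonic of degrees $l\geq n$ and $l+k$, and $H_0Q=HQ_0$, then $Q$ is a multiple of $Q_0$.*

ii) *If $\Delta Q_1=Q_0$, $\Delta H_1=H_0$ and $H_0Q_1=H_1Q_0$, then $n=k=1$. If in addition $Q_0$ is a multiple of $r\sin\theta$, then $H_0$ is a multiple of $r^2\sin2\theta$.*

*Proof.* We restrict to the unit circle, put $z=e^{i\theta}$, and write "c.c." for the complex conjugate of the preceding terms. Let $Q_0=\alpha z^n+\text{c.c.}$ and $H_0=\beta z^{n+k}+\text{c.c.}$, with $\alpha\beta\neq0$.

For i), write $Q=\alpha_1z^l+\text{c.c.}$ and $H=\beta_1z^{l+k}+\text{c.c.}$ Both $\alpha_1$ and $\beta_1$ are non-zero. The identity $H_0Q=HQ_0$ reads
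$$
\beta\alpha_1z^{l+n+k}+\beta\bar\alpha_1z^{n+k-l}+\text{c.c.}=\beta_1\alpha z^{l+n+k}+\beta_1\bar\alpha z^{l+k-n}+\text{c.c.}
$$
If $l>n$, then $|n+k-l|<l+k-n<l+n+k$. The power $z^{l+k-n}$ then occurs only on the right, which is impossible. If $l=n$, then $\beta\alpha_1=\beta_1\alpha$ and $\beta\bar\alpha_1=\beta_1\bar\alpha$. Hence $\alpha_1/\alpha$ is real.

For ii), we use that $\Delta(r^2h)=4(l+1)h$ for harmonic $h$ of degree $l$. Thus
$$
Q_1=\frac{r^2Q_0}{4(n+1)}+Q_2,\qquad H_1=\frac{r^2H_0}{4(n+k+1)}+H_2,
$$
where $Q_2$ and $H_2$ are harmonic. On the unit circle we write $Q_2=\alpha_2z^{n+2}+\text{c.c.}$ and $H_2=\beta_2z^{n+k+2}+\text{c.c.}$ With $c=\frac1{4(n+1)}-\frac1{4(n+k+1)}>0$, the identity $H_0Q_1=H_1Q_0$ becomes
$$
c\beta\alpha z^{2n+k}+c\beta\bar\alpha z^{k}+\beta\alpha_2z^{2n+k+2}+\beta\bar\alpha_2z^{k-2}+\text{c.c.}=\beta_2\alpha z^{2n+k+2}+\beta_2\bar\alpha z^{k+2}+\text{c.c.}
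$$
The first two coefficients on the left are non-zero. The power $z^{2n+k}$ can only be balanced by $z^{k+2}$, so $n=1$. The power $z^k$ can only be cancelled by the conjugate of $z^{k-2}$, so $k=1$.

The coefficients of $z^5$, $z^3$ and $z$ now give
$$
\beta\alpha_2=\beta_2\alpha,\qquad c\beta\alpha=\beta_2\bar\alpha,\qquad c\beta\bar\alpha+\bar\beta\alpha_2=0.
$$
If $Q_0$ is a multiple of $r\sin\theta$, then $\bar\alpha=-\alpha$. The first two equations yield $\beta_2=-c\beta$ and $\alpha_2=-c\alpha$, and the third yields $\beta+\bar\beta=0$. Hence $H_0$ is a multiple of $r^2\sin2\theta$. ∎

The removability of closed polar sets used in Section 6, and the boundary behaviour of Green potentials at regular points which underlies Assumption 1, are classical and can be found in [16].
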